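\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DC}{\mathbf{\Delta}C_+}
\newcommand{\Top}{\mathcal{T}\!\mathit{op}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tT}{\widetilde{T}}

\begin{document}

\title{The cyclohedra as spaces of weighted intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Angeltveit's theorem that the cyclohedra are disks and form a functor on the cyclic category enriched by the associahedra operad. By writing a point of a cyclohedron as a periodic weight function on intervals, we obtain all the structure maps, degeneracies included, from one formula. The same formula shows that deleting a letter is a projection $W_n \cong W_{n-1} \times [-1,1] \to W_{n-1}$, so no polytope, fan or compactification is needed.
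\end{abstract}

\maketitle

\section{Introduction}
In \cite{An} Angeltveit defined the cyclic bar construction on an $A_\infty$ $H$-space, using the cyclohedra $W_n$ of Bott and Taubes \cite{BoTa} where one would normally use simplices. The definition rests on \cite[Theorem 4.9]{An}, which says that $W_n \cong D^{n-1}$ for $n \geq 1$ and that these spaces form a functor $\W : (\DC)_\K^{op} \to \Top$. Here $(\DC)_\K$ is Connes' cyclic category, with the empty set adjoined, enriched by the operad $\K$ of Stasheff associahedra \cite{St63}.

The proof in \cite{An} quotes from \cite{St97} that the cyclohedra are disks and form a right $\K$-module, and then lets a cyclic map act as the inclusion of a face. Written out in full, this route has three steps. First one realizes the bracketings of a cyclic word geometrically. This can be done with a truncated simplex \cite{Markl}, a compactified configuration space \cite{BoTa,LTV}, a triangulated root polytope \cite{EHR} or, in the shortest argument we know, a complete fan \cite[\S 5]{Ze}. Next one parametrizes the faces by products in a compatible way. Finally one has to define the degeneracies, which are not inclusions of faces, and check their relations. For the associahedra the degeneracies are defined by induction in \cite{St63} and by cases in \cite[\S 3]{MuTo}.

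In this paper one formula does the work of all three steps. We give each pair of parentheses a weight in $[0,1]$. A map acts by taking inverse images, and when two pairs of parentheses coincide we keep the larger weight. Functoriality is then a one-line computation, the same for faces, degeneracies and rotations.

The degeneracies in turn show that $W_n$ is a disk. Suppose we have deleted a letter $b$ and want to put it back between its neighbors $a$ and $c$. We can slide it to the right through the parentheses that open at $c$,
\begin{equation} \label{slide}
a\,b\,(c\,d) \;\rightsquigarrow\; a\,(b\,(c\,d)) \;\rightsquigarrow\; a\,(b\,c\,d) \;\rightsquigarrow\; a\,((b\,c)\,d),
\end{equation}
or to the left through those that close at $a$. There are no other possibilities, and so $W_n \cong W_{n-1} \times [-1,1]$.

Several of the ingredients are old. Our spaces are the spaces of metric trees of Boardman and Vogt \cite{BoVo}, whose cyclic version appears in \cite[\S 4]{An}, and the rule of keeping the larger weight is also theirs. Indexing the edges of a tree by sets of leaves is standard, see \cite{BHV}. The observation that the ways of adding a leaf to a binary tree form a path is familiar from work on Hamilton cycles in flip graphs \cite{Lu,HuNo,BHP}. Our contribution is to write the whole cyclic structure as the single formula (\ref{formula}) and to read off both halves of the theorem from it.

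\subsection*{Organization}
In section \ref{weights} we define weightings and show how to compose them. In section \ref{cyclo} we identify the periodic weightings with the cyclohedra and prove the theorem. There is more than one way to choose the degeneracies of $\K$, and up to that point we use the ones that come with metric trees. In section \ref{other} we deduce the theorem for every other choice.

\section{Weighted intervals} \label{weights}
In this section we set up the formula for the structure maps. All totally ordered sets will be finite or isomorphic to $\Z$, and we call their elements letters. All maps between them will be weakly order-preserving, with finite fibers.

\subsection*{Weightings}
By an \emph{interval} we mean a finite, possibly empty, set of consecutive letters, and by a \emph{bracket} an interval with at least two letters. Two intervals \emph{cross} if they are neither nested nor disjoint. Equivalently, they can be written as $[p,q]$ and $[p',q']$ with
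\begin{equation} \label{cross}
p < p' \leq q < q'.
\end{equation}

\begin{definition}
A \emph{weighting} of $L$ is a function $w$ from the intervals of $L$ to $[0,1]$ such that $w(I)=1$ for $|I| \leq 1$ and no two intervals of positive weight cross. For finite $L$, let $\K(L)$ be the space of weightings with $w(L)=1$, topologized as a subspace of a cube.
\end{definition}

Note that $\K(L)$ is a point if $|L| \leq 2$.

\subsection*{Composition}
We write $\vee$ for the pointwise supremum, and we extend a weighting of an interval of $L$ by zero to all intervals of $L$. For a map $f : L \to M$ and a $[0,1]$-valued function $w$ on the intervals of $M$, put
\begin{equation}
(f^\sharp w)(J) = \sup \{ w(I) : f^{-1}(I)=J \},
\end{equation}
with $\sup \varnothing = 0$. Then $f^\sharp$ preserves suprema and $(gf)^\sharp = f^\sharp g^\sharp$. Given a weighting $w$ of $M$ and a family $k=(k_t)_{t \in M}$ with $k_t \in \K(f^{-1}(t))$, we define
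\begin{equation} \label{formula}
w \cdot k = f^\sharp w \vee \bigvee_{t \in M} k_t.
\end{equation}

\begin{lemma} \label{assoc}
The function $w \cdot k$ is a weighting of $L$, and it lies in $\K(L)$ if $w \in \K(M)$. Given also $g : M \to N$, a weighting $x$ of $N$ and elements $l_u \in \K(g^{-1}(u))$ for $u \in N$, we have
\[
(x \cdot l) \cdot k = x \cdot (l \cdot k), \qquad \text{where } (l \cdot k)_u = l_u \cdot (k_t)_{g(t)=u}.
\]
\end{lemma}

\begin{proof}
Inverse images of nested or disjoint intervals are nested or disjoint. An interval in the support of $k_t$ lies in the fiber $f^{-1}(t)$. This fiber is disjoint from the other fibers, and is contained in or disjoint from each $f^{-1}(I)$. Thus there are no crossings. The empty interval gets weight $1$ from $w$, and $\{s\}$ gets weight $1$ from $k_{f(s)}$. If $w \in \K(M)$ then $L=f^{-1}(M)$ has weight $1$. Finally, both sides of the equation are equal to
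\[
f^\sharp g^\sharp x \vee \bigvee_u f^\sharp l_u \vee \bigvee_t k_t. \qedhere
\]
\end{proof}

If $f$ is the identity then $w \cdot k = w$, and if $M$ is a single letter then $w \cdot k$ is the only member of $k$. Hence (\ref{formula}) makes $\K$ a non-$\Sigma$ operad with $\K(\varnothing)=*$.

\begin{remark}
This is the usual operad of metric trees \cite{BoVo}, \cite[\S 3]{MuTo}. An internal edge corresponds to the bracket formed by the leaves above it, and its length is the weight. Grafting creates an edge of length $1$, and when the removal of a leaf merges two internal edges the larger length is kept.
\end{remark}

\section{The cyclohedra} \label{cyclo}
In this section we apply (\ref{formula}) to periodic words.

\subsection*{Cyclic sets}
We use the standard description of the cyclic category by universal covers, see for example \cite{El}. For a cyclically ordered set $S$ with $n \geq 1$ elements, let $\tS \cong \Z$ be $S$ repeated periodically and let $\tau$ be the shift by $n$. For $S=\varnothing$ let $\tS=\varnothing$. A morphism $S \to T$ in $\DC$ is a map $f : \tS \to \tT$ commuting with $\tau$, where $f$ and $\tau f$ are identified. The fibers of $f$ provide the linear orders on the fibers of $S \to T$.

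The space of morphisms $S \to T$ in $(\DC)_\K$ is $\coprod_f \K[f]$, where $\K[f] = \prod_{t \in T} \K(f^{-1}(t))$. We regard a point of $\K[f]$ as a $\tau$-invariant family $k$ indexed by $\tT$. Composition is then given by $(g,l)(f,k) = (gf, l \cdot k)$.

\begin{definition}
Let $\W(S)$ be the space of $\tau$-invariant weightings of $\tS$. For a morphism $\varphi=(f,k) : S \to T$, define $\varphi^* : \W(T) \to \W(S)$ by $\varphi^* w = w \cdot k$.
\end{definition}

Since $w$ and $k$ are $\tau$-invariant, so is $w \cdot k$, and it does not change when $f$ is replaced by $\tau f$.

An interval with more than $n$ letters crosses its translate by $\tau$, so it has weight $0$. Thus $\W(S)$ is a closed subspace of a finite-dimensional cube, with one coordinate for each $\tau$-orbit of brackets having at most $n$ letters. These orbits are the possible pairs of parentheses in the cyclic word $S$, including the $n$ pairs that enclose the whole word. Two pairs can be used together precisely when no two of their representatives cross. In particular $\W(S)$ is a point for $n \leq 1$.

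\subsection*{Faces}
We should check that we have the right spaces. In \cite[\S 4]{An} the cyclohedron $W_n$ is defined inductively as the cone on a union of products $W_{n-|I|+1} \times K_{|I|}$, one for each pair of parentheses $I$. The products for $I$ and $J$ are glued along the face where both pairs are inserted, if there is one. The associahedra $K_n$ are defined in the same way from the proper brackets of a linear word.

\begin{proposition} \label{faces}
The spaces $\K(L)$ and $\W(S)$ are the associahedra $K_{|L|}$ and the cyclohedra $W_{|S|}$, and for surjective $f$ the map (\ref{formula}) is the inclusion of a face.
\end{proposition}

\begin{proof}
Let $\partial \W(S)$ be the subspace where some bracket has weight $1$. Scaling the weights of all brackets exhibits $\W(S)$ as the cone on $\partial \W(S)$.

Let $f : S \to T$ be surjective. An interval that crosses no fiber either lies in a fiber or is the inverse image of a unique bracket, and (\ref{formula}) copies its weight from $k$ in the first case and from $w$ in the second. So (\ref{formula}) merely renames coordinates, and it identifies $\W(T) \times \K[f]$ with the subspace of $\W(S)$ where all fibers have weight $1$.

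In particular the subspace $F_I$ where a bracket $I$ has weight $1$ is $\W(S/I) \times \K(I)$, where $S/I$ is $S$ with $I$ collapsed to a letter. The closed sets $F_I$ cover $\partial \W(S)$. The intersection $F_I \cap F_J$ is empty if $I$ and $J$ cannot be used together, and otherwise it is the face of either product where the other bracket has weight $1$. This is the inductive definition. The same argument applies to $\K(L)$, using only the brackets other than $L$.
\end{proof}

\subsection*{Degeneracies}
Suppose $|S| \geq 2$, choose $b \in S$ and let $T=S-\{b\}$. The inclusion $T \to S$ induces the degeneracy $\sigma : \W(S) \to \W(T)$ given by
\begin{equation}
(\sigma w)(J) = \sup \{ w(I) : I \cap \tT = J \}.
\end{equation}

\begin{lemma} \label{product}
There is a homeomorphism $\W(S) \cong \W(T) \times [-1,1]$ whose first component is $\sigma$.
\end{lemma}

\begin{proof}
Lift $b$ to $\tS$ and let $c \in \tT$ be the next letter. Whatever we say about $b$ and $c$ applies to their translates as well. A bracket ending at $b$ crosses a bracket beginning at $b$. Hence $\W(S)$ is the union of the closed set $W^+$ where all brackets ending at $b$ have weight $0$ and the closed set $W^-$ where all brackets beginning at $b$ have weight $0$. By left-right symmetry it is enough to find a homeomorphism
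\[
(\sigma,\theta) : W^+ \lar \W(T) \times [0,1] \qquad \text{with } \theta^{-1}(0)=W^+ \cap W^-.
\]

Fix $x \in \W(T)$. Let $[c,q_1], \ldots, [c,q_r]$ be the intervals in its support that begin at $c$, with $q_1 > \cdots > q_r=c$, and let $m_1,\ldots,m_r$ be their weights, so $m_r=1$. For $w \in W^+$, the equation $\sigma w=x$ determines every weight except
\[
u_i = w[c,q_i] \qquad \text{and} \qquad v_i = w[b,q_i],
\]
and of these it asks that $\max(u_i,v_i)=m_i$. Also $u_r=1$, as it is the weight of a singleton.

It remains to see which such choices have no crossings. Moving each left endpoint $b$ to $c$ sends the brackets in the support of $w$ into the support of $x$. Since none of these brackets ends at $b$, the move preserves (\ref{cross}) unless $(p,p')=(b,c)$. As $x$ has no crossings, the only ones to avoid are those of $[b,q_j]$ with $[c,q_i]$ for $i<j$. So the condition is
\[
u_i v_j = 0 \qquad \text{for } i<j.
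\]
If $j$ is the last index with $v_j>0$, this says that $(u_i,v_i)$ is $(0,m_i)$ for $i<j$, while it is $(m_i,0)$ for $i>j$. The solutions therefore form a path, as in (\ref{slide}). It starts at $u=m$, $v=0$ and makes the moves
\[
v_1 \nearrow m_1, \quad u_1 \searrow 0, \quad v_2 \nearrow m_2, \quad u_2 \searrow 0, \quad \ldots, \quad v_r \nearrow 1
\]
one after another. Let $\theta$ be the fraction of the path that has been traveled:
\begin{equation}
\theta(w) = \frac{\sum_i (v_i + m_i - u_i)}{2 \sum_i m_i - 1}.
\end{equation}
This is continuous on all of $W^+$, because the sums may be taken over all intervals $[c,q]$ of $\tT$ with at most $|T|$ letters, the extra terms being zero. Thus $(\sigma,\theta)$ is a continuous bijection of compact Hausdorff spaces. Finally, $\theta(w)=0$ if and only if $v=0$, which means that $w \in W^-$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.9]{An}}] \label{main}
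The cyclohedra, with their face inclusions, extend to a continuous functor $\W : (\DC)_\K^{op} \to \Top$, and $W_n \cong D^{n-1}$ for every $n \geq 1$.
\end{theorem}

\begin{proof}
By Proposition \ref{faces} we may use the spaces $\W(S)$. Each coordinate of $w \cdot k$ is a maximum of finitely many coordinates of $w$ and $k$, so the action is continuous. Identities act trivially, and composition is respected by Lemma \ref{assoc}. Since $W_1$ is a point, Lemma \ref{product} gives $W_n \cong [-1,1]^{n-1}$.
\end{proof}

\begin{remark}
The proof also recovers the cell structure. A point $w \in W^+$ has a bracket of weight $1$ exactly when $\sigma w$ has one or $\theta(w)=1$, so $\partial W_n$ corresponds to the boundary of the cube. Lemma \ref{product} holds for $\K(L)$ with the same proof if $b$ is neither the first nor the last letter, which gives Stasheff's theorem that $K_n \cong D^{n-2}$ for $n \geq 2$. By Proposition \ref{faces}, the points of $W_n$ at which exactly $i$ given compatible pairs of parentheses have weight $1$ then form an open cell of dimension $n-1-i$.
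\end{remark}

\begin{remark}
Unlike \cite{Markl,Ze} we do not realize $W_n$ as a convex polytope. Nor do we compare it with the configuration spaces used later in \cite{An}. Neither is part of Theorem \ref{main}.
\end{remark}

\section{Other choices of degeneracies} \label{other}
The inductive definition of the associahedra determines the operad in positive arities, but it leaves a choice in how to compose with $K_0$. In this section we show that Theorem \ref{main} holds for every such choice. We use a cyclic and topological version of the partition poset of an operad, compare \cite{Va}.

\begin{proposition}
Let $\K'$ be an operad with $\K'(\varnothing)=*$ that agrees with $\K$ in positive arities. Then the action of the surjective morphisms on the cyclohedra extends to a continuous functor $(\DC)_{\K'}^{op} \to \Top$.
\end{proposition}

\begin{proof}
Let $Q(S)$ be the space of surjective morphisms $\varepsilon : S \to U$, taken up to isomorphism of $U$. It is a finite disjoint union of products of associahedra, and it is the same for $\K$ and $\K'$. Order it by $\varepsilon \leq \delta \varepsilon$ for $\delta$ surjective. Since face inclusions are injective, $\delta$ is determined by $\varepsilon$ and $\delta\varepsilon$. The realization $|Q(S)|$ of the nerve is compact, and it is a cone whose apex is the identity.

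Because $\K'$ is a point in arities $0$ and $1$, omitting the letters with empty fiber factors any morphism of $(\DC)_{\K'}$ as a surjection followed by an injection, uniquely up to isomorphism. For $\varphi : S \to T$ and $\varepsilon \in Q(T)$, let $\varphi^* \varepsilon$ be the surjective factor of $\varepsilon \varphi$. This is continuous in $\varphi$ and $\varepsilon$, and by uniqueness it is order-preserving and functorial. So $S \mapsto |Q(S)|$ is a continuous functor on $(\DC)_{\K'}^{op}$.

Write $o$ for the cone point of any cyclohedron, and define
\[
h : |Q(S)| \lar \W(S), \qquad \sum t_i \varepsilon_i \longmapsto \sum t_i \, \varepsilon_i^* o.
\]
The right hand side is a weighting because the supports increase along a chain. The map $h$ is continuous, and it is the cone on a map from the base of $|Q(S)|$ to $\partial\W(S)$. It commutes with surjective morphisms, since these act affinely on the weights. It remains to show that $h$ is bijective, which we do by induction on $|S|$.

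For $|S| \leq 1$ both sides are points. In general a point in the base of $|Q(S)|$ is uniquely of the form $\varepsilon^* z$, where $\varepsilon : S \to U$ is an element of $Q(S)$ with $|U|<|S|$ and $z \in |Q(U)|$ is not in the base. Indeed, $\varepsilon$ must be its least vertex with positive coefficient. Likewise a point of $\partial \W(S)$ is uniquely of the form $\varepsilon^* w$ with $|U|<|S|$ and $w \in \W(U)-\partial \W(U)$. This follows from the proof of Proposition \ref{faces}, as the fibers of $\varepsilon$ must be the maximal intervals of weight $1$. By induction $h$ matches these $z$ bijectively with these $w$. So it is a bijection between the bases, and hence between the cones.
\end{proof}

\end{document}
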